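\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\tsr}{{\mathrm{tsr}}}
\newcommand{\her}{{\mathrm{her}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\ev}{{\mathrm{ev}}}

\title[Stable rank of crossed products]{Blackadar's question on the
stable rank of crossed products by finite groups}
\author{Claude}
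\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Blackadar asked in 1990 whether the crossed product of an AF~algebra
by a finite group always has stable rank one.
We show that the answer is no for every nontrivial finite group.
In our examples, the crossed product and the fixed point algebra
have infinite quotients and do not have cancellation.

We then determine the stable rank of $C^* (G, A, \af)$
for an arbitrary action of a finite group~$G$
on an arbitrary C*-algebra~$A$ with stable rank one.
It is one if $K_0 (J) \to K_0 (C^* (G, A, \af))$ is injective
for every ideal~$J,$ and it is two otherwise.
\end{abstract}

\maketitle

This paper concerns the stable rank of $C^* (G, A, \af)$
when $G$ is finite and $A$ has stable rank one.
Recall from~\cite{Rf} that the stable rank $\tsr (B)$
of a unital C*-algebra~$B$ is the least~$k$
for which the left invertible columns are dense in~$B^k.$
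For nonunital~$B,$ one uses the unitization.
After constructing a symmetry of the CAR algebra
whose fixed point algebra is not~AF,
Blackadar asked, in Question~8.2.3 of~\cite{Bl2},
whether the crossed product of an AF~algebra by a finite group
must at least have stable rank one.
We prove the following.
\begin{itemize}
\item
Every nontrivial finite group acts on some unital AF~algebra
in such a way that the crossed product and the fixed point algebra
have stable rank two (Theorem~\ref{T-AF}).
\item
If $\tsr (A) = 1$ and $G$ is finite,
then $\tsr (C^* (G, A, \af)) \leq 2$ (Theorem~\ref{T-Two}).
\item
Under the same hypotheses,
the crossed product has stable rank one exactly when
the index map of each of its ideals is zero.
The same is true of the fixed point algebra (Theorem~\ref{T-One}).
\end{itemize}

Earlier work on Blackadar's question went in the positive direction,
and mostly assumed simplicity.
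Osaka and Teruya obtained the bound~$2$
for UHF algebras in~\cite{OT1},
and for simple unital algebras with stable rank one
and Property~(SP) in~\cite{OT2}.
For the latter class,
the crossed product has cancellation by~\cite{JOPT};
Remark~5.7 there records the question as open.
Actions with the weak tracial Rokhlin property are treated in~\cite{FW}.
For simple unital AF~algebras, the answer is now known to be yes.
Indeed, in the infinite dimensional case
the crossed product is ${\mathcal{Z}}$-stable
by the recent preprint~\cite{OA},
and one can then apply Theorem~6.7 of~\cite{Rr2} as in~\cite{Os}.

Without simplicity, much less was known.
Example~8.2.1 of~\cite{Bl2} shows that a crossed product by~$\Z_2$
can raise the stable rank from one to two.
However, the algebra acted on there has center $C ([0, 1]),$
so it is not~AF.
The best general estimate we know of is
$\tsr (C^* (G, A, \af)) \leq \tsr (A) + \card (G) - 1$
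(Theorem~2.4 of~\cite{JOPT}).
For cyclic groups,
Theorem~7.1 of~\cite{Rf} gives the bound $\tsr (A) + 1.$

Our counterexample rests on an idea of Pasnicu and Phillips
(Example~2.7 of~\cite{PP}).
They start with an extension which has a nonzero boundary map in K-theory,
glue two copies of it along the quotient,
and let $\Z_2$ exchange the copies.
In the crossed product the two ideals merge
and the obstruction disappears.
It reappears in the fixed point algebra of the dual action.
Their obstruction comes from the exponential map,
and they use it to destroy the ideal property.
We use the index map of the Toeplitz extension instead,
and we allow any finite number of copies.

Section~\ref{Sec:AF} contains this construction.
We also show there that stable rank one can be lost
under a strongly pointwise outer action on an AF~algebra.

Section~\ref{Sec:Small} does not involve group actions.
We define what it means for one positive element to be small
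relative to another,
and we estimate the stable rank of a C*-algebra
which has enough small elements.

In Section~\ref{Sec:Two},
we find small elements in crossed products and obtain the bound~$2.$
In Section~\ref{Sec:One},
we find them in all subquotients of the crossed product
and obtain the criterion for stable rank one.

Our conventions are as follows.
Unless they are called right ideals, ideals are closed and two sided.
We write $K$ for the compact operators on a separable infinite dimensional
Hilbert space,
$B^{+}$ for $B$ with a new identity adjoined,
and $1_k$ for the $k \times k$ identity matrix.
Given $\af \colon G \to \Aut (A),$
the fixed point algebra is~$A^{\af},$
the canonical unitaries of the crossed product are~$u_g,$
and actions on invariant subalgebras and subquotients
are again called~$\af.$

The next proposition collects some standard facts.

\begin{prp}\label{P-Std}
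Let $J$ be an ideal in a C*-algebra~$B,$
and let $\af \colon G \to \Aut (A)$ be an action of a finite group.
\begin{enumerate}
\item\label{Std1}
Stable rank one passes to hereditary subalgebras, quotients,
and direct limits, and is invariant under Morita equivalence.
\item\label{Std2}
$\tsr (J) \leq \tsr (B)
   \leq \max \big( \tsr (J), \, \tsr (B / J) + 1 \big).$
\item\label{Std3}
If $\tsr (B) = 1,$ then $K_0 (J) \to K_0 (B)$ is injective.
\item\label{Std4}
The map $a \mapsto \card (G)^{-1} \sum_{g \in G} a u_g$
identifies $A^{\af}$ with a corner of $C^* (G, A, \af).$
\item\label{Std5}
Suppose that $A$ is a direct sum of $k$ ideals
which $G$ permutes transitively.
If $I$ is one of them and $H$ is its stabilizer,
then $C^* (G, A, \af) \cong M_k (C^* (H, I, \af)).$
\end{enumerate}
\end{prp}

\begin{proof}
Part~(\ref{Std1}) is well known,
and~(\ref{Std2}) is in Section~4 of~\cite{Rf}.
In~(\ref{Std3}),
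invertible matrices over $B^{+} / J$ lift to invertible matrices,
so the index map is zero.
For~(\ref{Std4}) and~(\ref{Std5}),
which are due to Rosenberg and to Green,
see Proposition~0.1 and Lemma~4.5 of~\cite{PP}.
\end{proof}

\section{Actions of finite groups on AF algebras}\label{Sec:AF}

The construction has two steps.
First we apply the method of Example~2.7 of~\cite{PP}
to the Toeplitz extension.
This gives an action on a type~I algebra.
Then we form a direct limit with point evaluations,
in the manner of Goodearl~\cite{Gd}.
The limit is~AF,
and the first step survives in it
because the point evaluations vanish on the relevant ideal.
The action on the quotient by this ideal is of the kind
found in \cite{Bl2} and~\cite{BEEK}.

\begin{exa}\label{E-Main}
Fix $m \geq 2.$
Let $\Theta$ be the graph obtained from $\Z_m \times [0, 1]$
by collapsing each of $\Z_m \times \{ 0 \}$ and $\Z_m \times \{ 1 \}$
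to a point.
Define $\rho \colon \Theta \to \Theta$ by $\rho (j, t) = (j + 1, \, t).$
Let $\ell_0 \colon \T \to \Theta$ be a loop which goes up edge~$0$
and comes down edge~$1,$
and set $\ell_j = \rho^j \circ \ell_0.$
Let ${\mathcal{T}}$ be the Toeplitz algebra,
with symbol map $\sigma \colon {\mathcal{T}} \to C (\T).$
Define
\[
D = \big\{ \big( f, (x_j)_{j \in \Z_m} \big)
      \in C (\Theta) \oplus {\mathcal{T}}^m \colon
      {\mbox{$\sigma (x_j) = f \circ \ell_j$ for all $j$}} \big\}.
\]
(For $m = 2,$ this is the mirror quantum sphere of~\cite{HMS}.)
The automorphism
$( f, (x_j)_j ) \mapsto ( f \circ \rho^{-1}, (x_{j - 1})_j )$
generates an action $\beta$ of $\Z_m$ on~$D.$
Let $E_j \subset D$ be the copy of $K$ in coordinate~$j.$
There is an equivariant exact sequence
\[
0 \longrightarrow \bigoplus_{j \in \Z_m} E_j
  \longrightarrow D
  \longrightarrow C (\Theta)
  \longrightarrow 0.
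\]
Taking crossed products gives an exact sequence
\[
0 \longrightarrow I_0
  \longrightarrow A_0
  \longrightarrow R_0
  \longrightarrow 0,
\]
which is equivariant for the dual action~${\widehat{\beta}}.$
We identify ${\widehat{\Z_m}}$ with~$\Z_m.$
Proposition~\ref{P-Std}(\ref{Std5}) gives $I_0 \cong K.$
The crossed product of $C (\Z_m)$ by translation is~$M_m,$
in which the group algebra is a maximal abelian subalgebra~$\Delta.$
Therefore
\[
R_0 = \big\{ f \in C ([0, 1], M_m) \colon f (0), f (1) \in \Delta \big\},
\]
and the dual action on $R_0$ is pointwise conjugation
by a unitary representation $w$ of $\Z_m$ on~$\C^m.$

We define unitary representations $w_n$ of $\Z_m$ on $\C^{k (n)}$
by induction.
Take $k (0) = 1$ and $w_0 = 1,$
and let $w_{n + 1}$ be the direct sum of $w_n$
and $n + 1$ copies of $w \otimes w_n.$
Set
\[
A_n = A_0 \otimes M_{k (n)},
\qquad
I_n = I_0 \otimes M_{k (n)},
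\qquad
R_n = R_0 \otimes M_{k (n)},
\]
and give $A_n$ the action ${\widehat{\beta}} \otimes \Ad (w_n).$
For $t \in (0, 1),$ let $\ev_t \colon A_n \to M_{m k (n)}$
be the quotient map to $R_n$ followed by evaluation at~$t.$
With $N = n + 2,$ define $\ph_n \colon A_n \to A_{n + 1}$ by
\[
\ph_n (a) = \diag \big( a, \, 1_{A_0} \otimes \ev_{1 / N} (a), \,
     \ldots, \, 1_{A_0} \otimes \ev_{(N - 1) / N} (a) \big).
\]
These maps are unital, injective, and equivariant.
Let $A$ be the direct limit,
and let $\af \colon \Z_m \to \Aut (A)$ be the direct limit action.

The map $\ph_n$ sends $I_n$ onto a corner of~$I_{n + 1}.$
So the ideal $I = \varinjlim I_n$ is isomorphic to~$K,$
and $I_0$ is a hereditary subalgebra of~$A.$
Also, $A / I = \varinjlim R_n.$
\end{exa}

The rotation argument in the next proof
is a form of Berg's technique~\cite{Bg}.

\begin{lem}\label{L-IsAF}
In Example~\ref{E-Main},
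the algebra $A$ is~AF and $A / I$ is simple.
\end{lem}

\begin{proof}
We use the name $\ph_n$ also for the map $R_n \to R_{n + 1}.$
Fix~$n,$ and set $N = n + 2.$
We claim that there is a finite dimensional subalgebra
$F \subset R_{n + 1}$ with the following property.
Whenever $f \in R_n$ satisfies $\| f (s) - f (t) \| \leq \ep$
for $| s - t | \leq 1 / N,$
the distance from $\ph_n (f)$ to $F$ is at most~$2 \ep.$

Set $V = \C^m \otimes \C^{k (n)},$
and let $p_1, \ldots, p_m \in L (V)$
be the minimal projections of $\Delta \otimes 1.$
The values of elements of $R_{n + 1}$ are operators on
\[
V \oplus \bigoplus_{i = 1}^{m} \bigoplus_{j = 1}^{N - 1} V_{i, j},
\]
where each $V_{i, j}$ is a copy of~$V.$
A continuous function belongs to $R_{n + 1}$ exactly when
its values at $0$ and $1$ commute with
$p_i \oplus \bigoplus_j 1_{V_{i, j}}$ for $i = 1, \ldots, m.$
The operator $\ph_n (f) (t)$ is $f (t)$ on~$V$
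and $f (j / N)$ on~$V_{i, j}.$
The summands with $i \neq 1$ lie in the finite dimensional algebra
$F_0 = \bigoplus_{i \neq 1} \bigoplus_j L (V_{i, j})$
of constant functions.

Identify the remaining space
$V \oplus V_{1, 1} \oplus \cdots \oplus V_{1, N - 1}$
with $\C^N \otimes V,$
and number the coordinates $0, 1, \ldots, N - 1.$
Choose a continuous path of unitaries $u (t) \in M_N \otimes 1$ as follows.
Take $u (0) = 1.$
For $j = 1, \ldots, N - 1$ and $t \in [(j - 1) / N, \, j / N],$
the unitary $u (t) u ((j - 1) / N)^*$
acts only on coordinates $0$ and~$j,$
and goes from the identity to the transposition of these coordinates.
On $[(N - 1) / N, \, 1],$ the path is constant.
Let $F_1$ consist of the functions
\begin{equation}\label{Eq:F1}
t \mapsto u (t) \, \diag (y_0, y_1, \ldots, y_{N - 1}) \, u (t)^*
\end{equation}
with all $y_j \in L (V)$
and $y_0, y_{N - 1} \in \Delta \otimes M_{k (n)}.$
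The values at $0$ and $1$ are block diagonal,
with $y_0$ and $y_{N - 1},$ respectively, in coordinate~$0.$
So $F = F_0 \oplus F_1$ is a finite dimensional subalgebra of~$R_{n + 1}.$

Given~$f,$ take $y_j = f (j / N)$ for $j < N - 1$ and $y_{N - 1} = f (1).$
For $j \geq 1,$ both $y_{j - 1}$ and $y_j$ are within $\ep$ of $f (j / N).$
Let $t \in [(j - 1) / N, \, j / N],$ with $j \leq N - 1.$
In a coordinate $l \neq 0, j,$
the function~(\ref{Eq:F1}) has the value $y_{l - 1}$ or~$y_l,$
while $\ph_n (f)$ has the value $f (l / N).$
In coordinates $0$ and~$j,$
both functions are within $\ep$ of $1_2 \otimes f (j / N).$
On the last interval, (\ref{Eq:F1}) is
$\diag (y_{N - 1}, y_0, \ldots, y_{N - 2}),$
which is within $\ep$ of the corresponding part of $\ph_n (f) (t).$
The claim follows.

The connecting maps only add constant summands,
so they do not change the modulus of continuity of a function.
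By the claim, every finite subset of $A / I$ can therefore be approximated
from a finite dimensional subalgebra.
So $A / I$ is~AF by Theorem~2.2 of~\cite{Bt}.
Extensions of AF~algebras are~AF by~\cite{Bn}, so $A$ is~AF.

Finally, let $f \in R_n$ be nonzero.
For large~$l,$ its image in $R_l$ is nonzero
at one of the points $j / (l + 2)$ with $1 \leq j \leq l + 1.$
Its image in $R_{l + 1}$ then has a nonzero summand
of the form $1_{R_0} \otimes y,$ and is therefore full.
So $A / I$ is simple.
\end{proof}

\begin{lem}\label{L-PIsom}
In Example~\ref{E-Main},
there is a partial isometry $s \in A^{\af}$ such that
$q_0 = 1 - s^* s$ and $q_1 = 1 - s s^*$ are nonzero projections in~$I$
which generate orthogonal ideals of~$A^{\af}.$
\end{lem}

\begin{proof}
Let $f \in C (\Theta)$ be $\exp (2 \pi i t)$ on edge~$1$
and $1$ on the other edges.
Then $f \circ \ell_1$ has winding number~$1,$
the function $f \circ \ell_0$ has winding number~$-1,$
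and $f \circ \ell_j = 1$ for all other~$j.$
Thus $f \circ \ell_1$ is the symbol of a nonunitary isometry~$x_1,$
namely the product of the shift and a suitable exponential.
Similarly, $f \circ \ell_0$ is the symbol of a nonunitary coisometry~$x_0.$
Take $x_j = 1$ for all other~$j,$
and set $s = (f, (x_j)_j) \in D \subset A^{\af}.$
Then $q_0 \in E_0$ and $q_1 \in E_1$ are nonzero projections.

Since $I_0$ is hereditary in~$A,$ we have
$q_0 A^{\af} q_1 \subset I_0 \cap A^{\af} = \bigoplus_j E_j.$
Multiplying by $q_0$ on the left and $q_1$ on the right,
we get $q_0 A^{\af} q_1 = \{ 0 \}.$
\end{proof}

\begin{thm}\label{T-AF}
Let $G$ be a nontrivial finite group.
Then there are a unital AF~algebra~$A$
and an action $\af \colon G \to \Aut (A)$
such that each of $C^* (G, A, \af)$ and $A^{\af}$
has stable rank two,
does not have cancellation of projections,
and has a quotient which contains a nonunitary isometry.
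If $G$ is cyclic,
then $A$ can be chosen to have an ideal $I \cong K$
with $A / I$ simple.
\end{thm}

\begin{proof}
First let $G = \Z_m,$ and use Example~\ref{E-Main}.
The statements about $A$ are in Lemma~\ref{L-IsAF}.
Let $s,$ $q_0,$ and~$q_1$ be as in Lemma~\ref{L-PIsom}.
In $A^{\af},$ the projections $1 - q_0$ and $1 - q_1$ are equivalent,
but $q_0$ and $q_1$ are not.
Modulo the ideal generated by~$q_0,$
the element $s$ is a nonunitary isometry.
Proposition~\ref{P-Std}(\ref{Std4}) now shows that
the crossed product also fails to have cancellation
and also has an infinite quotient.
In particular, neither algebra has stable rank one.

By Takai duality,
the crossed product of $R_n$ by $\Z_m$ is $M_{m k (n)} (C (\Theta)),$
which has stable rank one.
So $C^* (G, \, A / I, \, \af)$ has stable rank one.
So does $C^* (G, I, \af),$ which is an algebra of compact operators.
The same is then true of their corners $(A / I)^{\af}$ and~$I^{\af}.$
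By Proposition~\ref{P-Std}(\ref{Std2}),
both $C^* (G, A, \af)$ and $A^{\af}$ have stable rank at most two.

For general~$G,$ choose a nontrivial cyclic subgroup~$H$
and an action $\af \colon H \to \Aut (A)$ as above.
Let $G$ act by left translation on the AF~algebra
\[
\big\{ f \colon G \to A \colon
  {\mbox{$f (g h) = \af_h^{-1} (f (g))$ for $g \in G$ and $h \in H$}} \big\}.
\]
The fixed point algebra is~$A^{\af}.$
By Proposition~\ref{P-Std}(\ref{Std5}),
the crossed product is a matrix algebra over $C^* (H, A, \af),$
and the arguments just given apply to it as well.
\end{proof}

Because they have infinite quotients,
these crossed products and fixed point algebras
are not direct limits of subhomogeneous algebras.
For the same reason, they have infinite decomposition rank
(see~\cite{KW}).

Recall from Definition~2.1 of~\cite{PP}
that $\af$ is {\emph{strongly pointwise outer}} if no $\af_g$ with $g \neq 1$
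is inner on a nonzero $\af_g$-invariant subquotient.
The action in Example~\ref{E-Main} is inner on~$I,$
but this feature is not needed for the loss of stable rank one.

\begin{prp}\label{P-Outer}
Every nontrivial finite group~$G$ has a strongly pointwise outer action
on a unital AF~algebra whose crossed product has stable rank two.
\end{prp}

\begin{proof}
For a $G$-algebra $B$ with an invariant ideal~$J,$
let $N (B, J)$ be the kernel of
$K_0 (C^* (G, J)) \to K_0 (C^* (G, B)).$
Let $\af \colon G \to \Aut (A)$ be the action constructed
for Theorem~\ref{T-AF},
and let $I \subset A$ be the sum of the copies of~$K.$
The projections $q_0$ and $q_1$ are inequivalent
in the AF~algebra $C^* (G, I, \af).$
So $[q_0] - [q_1]$ is a nonzero element of $N (A, I).$

Let $G$ act on $M = L (\C \oplus l^2 (G))$ by conjugation
by the direct sum of the trivial and regular representations,
and let $p \in M$ be the projection on~$\C.$
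We claim that $a \mapsto a \otimes 1$ induces an injective map
$N (A, I) \to N (A \otimes M, \, I \otimes M).$
This homomorphism is the orthogonal sum of the equivariant homomorphisms
$a \mapsto a \otimes p$ and $a \mapsto a \otimes (1 - p).$
The first identifies $C^* (G, I)$
with a full corner of $C^* (G, \, I \otimes M),$
so it is injective on $N (A, I).$
The second factors through $A \otimes C (G),$
whose crossed product is a matrix algebra over~$A.$
It is therefore zero on $N (A, I),$
by Proposition~\ref{P-Std}(\ref{Std3}).
The claim follows.

Let $U$ be the infinite tensor power of~$M,$ with the product action~$\gamma.$
Iterating the claim and using continuity of K-theory,
we get $N (A \otimes U, \, I \otimes U) \neq 0.$
So the crossed product by $\af \otimes \gamma$
does not have stable rank one.
By Theorem~\ref{T-Two} below, it has stable rank two.

It remains to check outerness.
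Subquotients of $A \otimes U$ have the form $B \otimes U,$
with $B$ a subquotient of~$A.$
Suppose that $g \neq 1$ and that $\af_g \otimes \gamma_g$
induces $\Ad (v)$ on $B \otimes U,$ for a unitary multiplier~$v.$
Let $r_n$ and $r_n'$ be the multipliers of $B \otimes U$ given by
the projections on the basis vectors $\delta_1$ and $\delta_g$
in the $n$-th tensor factor of~$U.$
They are orthogonal,
and they asymptotically commute with every element of $B \otimes U.$
For $x \in B \otimes U,$ we have $v x r_n = (v x v^*) r_n' v.$
Hence $\| r_n v x - r_n' v x \| \to 0,$ so $\| r_n v x \| \to 0.$
But $\| r_n y \| \to \| y \|$ for all $y \in B \otimes U.$
Thus $B = \{ 0 \}.$
\end{proof}

\section{Small elements and stable rank}\label{Sec:Small}

In this section we give a criterion for stable rank at most two
and a criterion for stable rank one.
Both are proved by eliminating one row or column of a matrix at a time,
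as in Section~6 of~\cite{Rf}.
The idea of using small pieces of the algebra
is suggested by the cancellation theorems of \cite{Bl1} and~\cite{JOPT},
where the pieces are corners.
We will not assume that there are any nontrivial projections.

Let $B$ be a unital C*-algebra.
For $b \in M_k (B)_{+}$ and $e \in M_l (B)_{+},$ set
\[
\her (b, e) = {\overline{b M_{k, l} (B) e}}
\qquad {\mbox{and}} \qquad
\her (b) = \her (b, b).
\]
The invertible elements of $1 + \her (b)$ form a group,
which we call $\Gamma (b).$

We will also use Schur complements.
If $P$ is an invertible square matrix,
then row and column operations show that
$\left( \begin{smallmatrix} P & Q \\ R & S \end{smallmatrix} \right)$
is invertible, or left invertible, exactly when $S - R P^{-1} Q$ is.
The block $P$ may be in any position.

\begin{dfn}\label{D-Small}
Let $e \in B_{+}$ and $b \in M_k (B)_{+}.$
Let $\Omega (e, b)$ be the set of columns $\binom{\delta}{\eta}$
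with $\delta \in 1 + \her (e)$ and $\eta \in \her (b, e).$
The group $\Gamma (e \oplus b)$ acts on this set by left multiplication.
We say that $e$ is {\emph{$b$-small}}
if the orbit of $\binom{1}{0}$ is dense in $\Omega (e, b).$
\end{dfn}

\begin{lem}\label{L-Small}
Let $e$ and $b$ be as in Definition~\ref{D-Small}.
\begin{enumerate}
\item\label{Sm1}
If $\tsr (\her (e)) = 1,$ then $e$ is $b$-small.
\item\label{Sm2}
If $e$ is $b$-small, then $e$ is $(b \oplus c)$-small
and $(c \oplus b)$-small for every $c \in M_l (B)_{+}.$
\item\label{Sm3}
If $e$ is $b$-small,
then every left invertible element of $\Omega (e, b)$
is in the orbit of~$\binom{1}{0}.$
\end{enumerate}
\end{lem}

\begin{proof}
If $\delta$ is invertible, then $\binom{\delta}{\eta}$ is in the orbit,
since it is the first column of
$\left( \begin{smallmatrix} \delta & 0 \\ \eta & 1 \end{smallmatrix} \right).$
This gives~(\ref{Sm1}).

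For~(\ref{Sm2}), suppose that $g \in \Gamma (e \oplus b)$
sends $\binom{1}{0}$ to $\binom{\delta}{\eta},$
and let $\zeta \in \her (c, e).$
Then $g \oplus 1$ sends the column with entries $1, 0, \zeta,$
which is in the orbit, to the column with entries $\delta, \eta, \zeta.$
The order of the summands plays no role.

For~(\ref{Sm3}), let $\omega \in \Omega (e, b)$ be left invertible.
Then $\omega^* \omega \in \Gamma (e).$
If $\omega'$ is an element of the orbit close enough to~$\omega,$ then
$1 + (\omega' - \omega) (\omega^* \omega)^{-1} \omega^*$
is in $\Gamma (e \oplus b)$ and sends $\omega$ to~$\omega'.$
\end{proof}

\begin{prp}\label{P-LeTwo}
Let $B$ be a unital C*-algebra,
and let $J \subset B$ be an ideal generated by $1$-small elements.
Then $\tsr (J) \leq 2.$
\end{prp}

\begin{proof}
Let $e_1, \ldots, e_N \in J$ be $1$-small,
and set $e = e_1 \oplus \cdots \oplus e_N.$
Consider the set of $(N + 1) \times N$ matrices
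\[
X (e) = \binom{1_N}{0} + \her (e \oplus 1, \, e).
\]
We claim that its left invertible elements are dense.
Let $x \in X (e).$
By Lemma~\ref{L-Small}(\ref{Sm2}),
after a small perturbation of the first column of~$x$
there is $g \in \Gamma (e \oplus 1)$ such that
\[
g x = \begin{pmatrix} 1 & * \\ 0 & x' \end{pmatrix},
\qquad
x' \in X (e_2 \oplus \cdots \oplus e_N).
\]
(If $N = 1,$ only the first column is present.)
This matrix is left invertible whenever $x'$ is.
Since multiplication by $g$ is a homeomorphism of $X (e),$
the claim follows by induction on~$N.$

We must approximate any column in $(J + \C 1)^2$
by left invertible columns in $(J + \C 1)^2.$
Left invertibility of a column $\omega$ means that
$\omega^* \omega$ is invertible,
so it can be tested in~$B.$
After perturbing and multiplying by an invertible scalar matrix,
we may assume that the column has the form $\binom{1 + r s}{y},$
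with $y \in J,$ $r \in \her (1, e),$ and $s \in \her (e, 1),$
for some $e$ as above.
By the claim,
there are arbitrarily small $c \in \her (e)$ and $d \in \her (1, e)$
such that $\binom{1_N + s r + c}{y r + d}$ is left invertible.
This matrix is the Schur complement of the upper left entry in
\[
\begin{pmatrix} 1 & - r \\ s & 1_N + c \\ y & d \end{pmatrix}.
\]
Therefore the Schur complement of $1_N + c,$ which is
\[
\begin{pmatrix}
1 + r (1_N + c)^{-1} s \\ y - d (1_N + c)^{-1} s
\end{pmatrix},
\]
is also left invertible.
It is in $(J + \C 1)^2,$
and it tends to $\binom{1 + r s}{y}$ as $c, d \to 0.$
\end{proof}

\begin{lem}\label{L-Index}
Let $B$ be a unital C*-algebra,
and let $x \in B$ and $y \in B_{+}$ satisfy $B x + B y = B.$
Let $J$ be the ideal generated by a $y$-small element~$e.$
Suppose that $x$ is invertible modulo~$J$
and that $K_0 (J) \to K_0 (B)$ is injective.
Then $x + B y$ contains an invertible element.
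\end{lem}

\begin{proof}
For $N \geq 0,$ set $e_N = 1_N \otimes e$ and
\[
W_N = (x \oplus 1_N) + \her (1 \oplus e_N, \, y \oplus e_N)
   \subset M_{1 + N} (B).
\]
We first show that some $W_N$ contains an invertible element.

The map $K_1 (B) \to K_1 (B / J)$ is surjective,
and invertible matrices homotopic to the identity can be lifted.
So there are $k$ and an invertible $w \in M_k (B)$
which agrees with $x \oplus 1_{k - 1}$ modulo~$J.$
Write $1 = a x + a' y,$
let $c_0$ be an inverse for $x$ modulo~$J,$
and set $c = c_0 + (1 - c_0 x) a.$
Then $c$ is also an inverse for $x$ modulo~$J,$
and $1 - c x = (1 - c_0 x) a' y \in J y.$
The matrix
\[
v = \begin{pmatrix} 1 & 0 \\ - c & 1 \end{pmatrix}
    \begin{pmatrix} x & - 1 \\ 1 & 0 \end{pmatrix}
    \begin{pmatrix} 1 & c \\ 0 & 1 \end{pmatrix}
  = \begin{pmatrix} x & x c - 1 \\ 1 - c x & 2 c - c x c \end{pmatrix}
\]
is invertible and agrees with $x \oplus c$ modulo~$J.$
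So we have an invertible matrix
\[
(v \oplus 1_{k - 1}) (1 \oplus w)
  = \begin{pmatrix} x & d \\ d_0 y & 1_k + d_1 \end{pmatrix},
\]
in which $d_0$ and $d_1$ have entries in~$J.$
Perturbing $d_0$ and $d_1$ slightly,
we may assume that $d_0 = r s_0$ and $d_1 = r s_1,$
with $r \in \her (1_k, e_N),$ $s_0 \in \her (e_N, 1),$
and $s_1 \in \her (e_N, 1_k),$ for some~$N.$
Our matrix is then the Schur complement of $1_N$ in
\[
\begin{pmatrix} x & d & 0 \\ 0 & 1_k & - r \\ s_0 y & s_1 & 1_N \end{pmatrix}.
\]
The Schur complement of~$1_k$ is
\[
\begin{pmatrix} x & d r \\ s_0 y & 1_N + s_1 r \end{pmatrix},
\]
which is therefore an invertible element of~$W_N.$

Now suppose that $N \geq 1$ and $z \in W_N$ is invertible.
Up to the order of its entries,
the adjoint of the last row of~$z$ is a left invertible element
of $\Omega (e, \, y \oplus e_{N - 1}).$
Parts (\ref{Sm2}) and~(\ref{Sm3}) of Lemma~\ref{L-Small}
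provide $g \in \Gamma (y \oplus e_N)$
such that the last row of $z g$ is $(0, \ldots, 0, 1).$
We have $z g \in W_N.$
Deleting its last row and column leaves
an invertible element of~$W_{N - 1}.$
By induction, $W_0 = x + {\overline{B y}}$ contains an invertible element.
Since the invertible group is open, so does $x + B y.$
\end{proof}

\begin{prp}\label{P-EqOne}
Let $C$ be a C*-algebra.
Suppose that for every quotient $Q$ of~$C$
and every nonzero $b \in Q_{+},$
there is a nonzero $e \in Q_{+}$ such that $e$ is $b$-small in~$Q^{+}$
and $K_0 (J) \to K_0 (Q)$ is injective,
where $J$ is the ideal generated by~$e.$
Then $\tsr (C) = 1.$
\end{prp}

\begin{proof}
It is enough to approximate each $x \in 1 + C$ by invertible elements.
Let $0 < \ep < 1,$ and set $y = (\ep - | x |)_{+}.$
Then $y \in C,$ and $x^* x + y^2$ is invertible.
We claim that $x + c y$ is invertible for some $c \in C^{+}.$
As in~\cite{HV}, this suffices,
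because for $t > 0$ we have
\[
\big\| (x + c y) (1 + t y)^{-1} - x \big\| \leq \ep + t^{-1} \| c \|.
\]

Suppose the claim fails.
An element which is invertible modulo the closed union of a chain of ideals
is invertible modulo one of them.
So there is an ideal $J_0 \subset C$ which is maximal subject to
the condition that no element of $x + C^{+} y$ is invertible modulo~$J_0.$
Set $Q = C / J_0$ and $B = Q^{+},$
and from now on let $x$ and $y$ denote the images in~$B.$
Then $x + B y$ contains no invertible element.
However, for every nonzero ideal $J \subset Q,$
it contains an element which is invertible modulo~$J.$

If $y \neq 0,$ choose $e$ and $J$ as in the hypothesis for $b = y.$
Choose $x' \in x + B y$ which is invertible modulo~$J.$
Lemma~\ref{L-Index} gives an invertible element of $x' + B y = x + B y,$
a contradiction.

If $y = 0,$ then $x^* x$ is invertible and $x$ is not.
So $q = 1 - x (x^* x)^{-1} x^*$ is a nonzero projection in~$Q,$
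with $q x = 0$ and $B x^* + B q = B.$
Choose $e$ and $J$ as in the hypothesis for $b = q.$
Since $x$ is invertible modulo~$J,$
Lemma~\ref{L-Index} gives $c \in B$ such that $x^* + c q$ is invertible.
But $(x^* + c q) x = x^* x,$ so $x$ is invertible.
This is again a contradiction.
\end{proof}

\section{Crossed products have stable rank at most two}\label{Sec:Two}

We now produce small elements in crossed products.
An element of the crossed product has only $\card (G)$ coefficients in~$A.$
If these have small Cuntz classes,
then cancellation in the Cuntz semigroup of~$A$
provides room which is nearly orthogonal to all of them.

We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence
of positive matrices over a C*-algebra~$A.$
We use the following facts.
\begin{enumerate}
\item[(C1)]
If $\| a - b \| < \ep,$ then $(a - \ep)_{+} \precsim b.$
If $a \precsim b,$ and $f \geq 0$ is continuous and vanishes near~$0,$
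then there is $v$ with $v^* v = f (a)$ and $v v^* \in \her (b).$
(See Section~2 of~\cite{Rr1}.)
\item[(C2)]
If $\tsr (A) = 1,$ $\ep > 0,$
and $a \oplus c \precsim b \oplus (c - \ep)_{+},$
then $a \precsim b.$
(This is Theorem~4.3 of~\cite{RW}.)
\item[(C3)]
If $\pi$ is an irreducible representation of $\her (b)$
of dimension at least~$k,$
then there is $c \in \her (b)_{+}$ with $\pi (c) \neq 0$
and $1_k \otimes c \precsim b.$
(This is Glimm's lemma.
It follows from Kadison's transitivity theorem
and projectivity of the cone over~$M_k.$)
\end{enumerate}

\begin{lem}\label{L-Room}
Let $\af \colon G \to \Aut (A)$ be an action of a group of order~$n$
on a C*-algebra with stable rank one.
Let $B$ be a unital C*-algebra,
and let $\psi \colon C^* (G, A, \af) \to B$ be a homomorphism
whose range is an ideal.
Let $a \in A_{+}$ and $b \in B_{+},$ and set $e = \psi (a).$
If $1_{n + 1} \otimes e \precsim b,$ then $e$ is $b$-small.
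\end{lem}

\begin{proof}
For $t > 0,$ let $f_t$ be the continuous function which is $0$ on $[0, t],$
linear on $[t, 2 t],$ and $1$ on $[2 t, \infty).$
We claim that for all $\eta \in \her (b, e)$ and $t, \theta > 0,$
there is $\xi \in \her (b, e)$ such that
\begin{equation}\label{Eq:Room}
\xi^* \xi = f_t (e)
\qquad {\mbox{and}} \qquad
\| \xi^* \eta f_t (e) \| \leq n \theta^{1 / 2}.
\end{equation}

Set $a' = \bigoplus_{g \in G} \af_g (a) \in M_n (A).$
Since $\af_g (a) \sim a$ in the crossed product,
we have $\psi (a \oplus a') \precsim b.$
By~(C1), there is $v \in M_{1, n + 1} (B)$ with
$v^* v = \psi (f_{t / 4} (a \oplus a'))$ and $v v^* \in \her (b).$
The entries of $v^* \eta$ are in the range of~$\psi,$ so we can write
\[
v^* \eta = \psi \bigg( \sum_{g \in G} \zeta_g u_g \bigg),
\qquad
\zeta_g \in M_{n + 1, 1} (A).
\]
Define positive matrices over $A$ by
\[
z = \sum_{g \in G} \zeta_g \af_g (f_t (a))^2 \zeta_g^*,
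\qquad
c = (a' - t / 2)_{+},
\qquad
h = (a - t / 2)_{+} \oplus c.
\]
Then $z \precsim f_t (a') \sim (c - t / 2)_{+}.$

Let $k$ be the positive part of the selfadjoint element
$h (\theta - z) h,$ and set $y = h k.$
Then $y^* (\theta - z) y = k^3.$
It follows that
\[
y^* z y \leq \theta y^* y
\qquad {\mbox{and}} \qquad
k^3 \leq \theta y^* y.
\]
Also $\theta h^2 \leq k + h z h.$
Therefore
\[
(a - t / 2)_{+} \oplus c
  = h
  \precsim k \oplus z
  \precsim y y^* \oplus (c - t / 2)_{+}.
\]
By~(C2), we get $(a - t / 2)_{+} \precsim y y^*.$
By~(C1), there is $w \in {\overline{y M_{n + 1, 1} (A)}}$
with $w^* w = f_t (a).$
It satisfies $w^* z w \leq \theta w^* w.$
Since $f_{t / 4} (a \oplus a') h = h,$
it also satisfies $f_{t / 4} (a \oplus a') w = w.$
Set $\xi = v \psi (w).$
Then $\xi^* \xi = f_t (e)$ and $\xi \in \her (b, e).$
Moreover,
\[
\xi^* \eta f_t (e)
 = \psi \bigg( \sum_{g \in G} w^* \zeta_g \af_g (f_t (a)) u_g \bigg),
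\]
and each term has norm at most
$\| w^* z w \|^{1 / 2} \leq \theta^{1 / 2}.$
This proves~(\ref{Eq:Room}).

Now let $\binom{\delta}{\eta} \in \Omega (e, b)$ and $\ep > 0,$
and set $d = 1 - \delta.$
As $t \to 0,$ we have $d f_t (e) \to d$ and $\eta f_t (e) \to \eta.$
Taking $t$ and $\theta$ small in~(\ref{Eq:Room}),
we find $\xi \in \her (b, e)$ with
\[
\| \xi \| \leq 1,
\qquad
\| d - d \xi^* \xi \| < \tfrac{1}{2},
\qquad
\| d \xi^* \eta \| < \tfrac{1}{2} \ep.
\]
Then
\[
\begin{pmatrix} 1 & \ep^{-1} d \xi^* \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} \delta \\ \eta + \ep \xi \end{pmatrix}
= \begin{pmatrix}
   1 - (d - d \xi^* \xi) + \ep^{-1} d \xi^* \eta \\ \eta + \ep \xi
  \end{pmatrix}.
\]
The square matrix is in $\Gamma (e \oplus b),$
and the first entry on the right is invertible.
So $\binom{\delta}{\eta + \ep \xi}$ is in the orbit of~$\binom{1}{0}.$
\end{proof}

Lemma~\ref{L-Room} says nothing about
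the part of $A$ seen by representations of small dimension.
That part needs a separate argument.

\begin{lem}\label{L-SH}
Let $\af \colon G \to \Aut (A)$ be an action of a finite group
on a subhomogeneous C*-algebra with stable rank one.
Then $\tsr (C^* (G, A, \af)) = 1.$
\end{lem}

\begin{proof}
We claim that if $A \neq \{ 0 \},$ then $A$ has a nonzero invariant ideal
whose crossed product has stable rank one.
Let $k$ be the largest dimension of an irreducible representation of~$A.$
The irreducible representations of dimension~$k$
form the spectrum $Y$ of an invariant $k$-homogeneous ideal.
The space $Y$ is Hausdorff,
and the ideal is the section algebra of a locally trivial bundle over~$Y.$

Choose $y \in Y$ whose stabilizer $H$ has the least possible order.
Choose an open neighborhood $V$ of~$y$
such that $g V \cap V = \varnothing$ for $g \notin H.$
Every point of $V$ has stabilizer contained in~$H,$ hence equal to~$H.$
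Shrinking~$V,$ we may identify the corresponding ideal $A_V$
with $C_0 (V, M_k).$
Shrinking it again, we may assume that each $\af_h,$ for $h \in H,$
is implemented on $A_V$ by a continuous function
$w_h \colon V \to {\mathrm{SU}} (k).$
The functions $w_g w_h w_{g h}^*$ take values in the $k$-th roots of unity,
so we may assume that they are constant.
The unitaries $w_h^* u_h$ then commute with~$A_V$
and span a finite dimensional C*-algebra~$F.$
So $C^* (H, A_V, \af)$ is a quotient of $A_V \otimes F,$
and has stable rank one.
By Proposition~\ref{P-Std}(\ref{Std5}),
the ideal $\sum_{g \in G} \af_g (A_V)$ is as claimed.

We verify the hypothesis of Proposition~\ref{P-EqOne}.
Let $Q$ be a nonzero quotient of $C^* (G, A, \af).$
Applying the claim to the image of $A$ in~$Q,$
we see that $Q$ has a nonzero ideal with stable rank one.
Since $Q$ is subhomogeneous,
that ideal contains a nonzero positive element~$e$
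which generates an ideal of the form $J = C_0 (W, M_l).$
By Lemma~\ref{L-Small}(\ref{Sm1}),
the element $e$ is $b$-small for every~$b.$

By Proposition~1.7 of~\cite{Rf},
the one point compactification of $W$ has covering dimension at most one.
So complex vector bundles over it are determined by their rank functions,
and the point evaluations $J \to M_l$ separate the elements of $K_0 (J).$
These evaluations extend to~$Q,$
so $K_0 (J) \to K_0 (Q)$ is injective.
\end{proof}

\begin{thm}\label{T-Two}
Let $\af \colon G \to \Aut (A)$ be an action of a finite group
on a C*-algebra with stable rank one.
Then $\tsr (C^* (G, A, \af)) \leq 2.$
\end{thm}

\begin{proof}
By Proposition~\ref{P-Std}(\ref{Std2}),
we may replace $A$ by~$A^{+},$ and so assume that $A$ is unital.
Set $n = \card (G).$
Let $I \subset A$ be the ideal generated by all $a \in A_{+}$
with $1_{n + 1} \otimes a \precsim 1.$
It is invariant.
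Lemma~\ref{L-Room}, with $\psi$ the identity map,
shows that these elements are $1$-small in $C^* (G, A, \af).$
They generate the ideal $C^* (G, I, \af),$
which therefore has stable rank at most two by Proposition~\ref{P-LeTwo}.

By~(C3), every irreducible representation of $A / I$
has dimension at most~$n.$
So $C^* (G, \, A / I, \, \af)$ has stable rank one by Lemma~\ref{L-SH}.
Now apply Proposition~\ref{P-Std}(\ref{Std2}).
\end{proof}

\section{Stable rank one and the index maps}\label{Sec:One}

We show that the obstruction used in Section~\ref{Sec:AF} is the only one.
To apply Proposition~\ref{P-EqOne},
we need small elements in every subquotient of the crossed product.
Its ideals need not come from ideals of~$A,$
and the first two lemmas deal with this difficulty.
The first is a case of the essential version of Maschke's theorem,
due to Lorenz and Passman (see~\cite{Ps}).
We include the short proof.

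\begin{lem}\label{L-Ess}
Let $\af \colon G \to \Aut (A)$ be an action of a finite group
on a nonzero unital C*-algebra,
and let $E$ be an essential ideal in $C^* (G, A, \af).$
Then $E \cap A \neq \{ 0 \}.$
\end{lem}

\begin{proof}
Set $B = C^* (G, A, \af),$ and regard it as an algebraic right $A$-module.
Choose a submodule $W$ which is maximal subject to $W \cap E = \{ 0 \}.$
Then $E \oplus W$ meets every nonzero submodule nontrivially.
Right multiplication by $u_g$ permutes the submodules,
so the same is true of $M = \bigcap_{g \in G} (E \oplus W) u_g.$
In particular, $M \cap A \neq \{ 0 \}.$

The set $M$ is a right ideal of $B$ which contains~$E.$
Let $P \colon M \to E$ be the projection along~$W.$
Then $x \mapsto \card (G)^{-1} \sum_{g \in G} P (x u_g) u_g^*$
is a right $B$-module projection of $M$ onto~$E.$
Its kernel $N$ satisfies $N E \subset N \cap E = \{ 0 \}.$
Since $E$ is essential, $N = \{ 0 \}.$
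So $M = E.$
\end{proof}

\begin{lem}\label{L-Summand}
Let $\af \colon G \to \Aut (A)$ be an action of a finite group
on a unital C*-algebra,
and let $J_0 \subsetneq J_1$ be ideals in $C^* (G, A, \af).$
Then there are an invariant subquotient $A_0$ of~$A$
and a homomorphism $C^* (G, A_0, \af) \to J_1 / J_0$
which is injective on~$A_0$ and whose range is a nonzero ideal.
\end{lem}

\begin{proof}
There is a largest invariant ideal $I_0 \subset A$ such that
$J_1 \cap C^* (G, I_0, \af) \subset J_0.$
Replace $A$ by $A / I_0,$ and $J_0$ and $J_1$ by their images.
Since the lattice of ideals is distributive,
this does not change $J_1 / J_0,$
and now $J_1 \cap C^* (G, I, \af) \not\subset J_0$
for every nonzero invariant ideal $I \subset A.$

Write $J^{\perp}$ for the annihilator of an ideal~$J.$
The ideal
\[
E = J_0 \oplus (J_1 \cap J_0^{\perp}) \oplus J_1^{\perp}
\]
is essential.
By Lemma~\ref{L-Ess}, the invariant ideal $I = E \cap A$ is nonzero.
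The ideal $C^* (G, I, \af)$ is contained in~$E,$
so it is the direct sum of its intersections with the three summands.
The middle intersection is nonzero by the previous paragraph,
and it embeds as an ideal in $J_1 / J_0.$
Projecting onto it gives a homomorphism
$\psi \colon C^* (G, I, \af) \to J_1 / J_0$
whose range is a nonzero ideal.
Take $A_0 = I / (I \cap \ker (\psi)).$
\end{proof}

\begin{lem}\label{L-Exist}
Let $\af \colon G \to \Aut (A)$ be an action of a finite group
on a unital C*-algebra with stable rank one.
Let $Q$ be a subquotient of $C^* (G, A, \af),$
and let $b \in Q_{+}$ be nonzero.
Then there is a nonzero $e \in Q_{+}$ which is $b$-small in~$Q^{+}.$
\end{lem}

\begin{proof}
Set $n = \card (G)$ and $B = Q^{+}.$
By Lemma~\ref{L-Summand},
every nonzero ideal of $Q$ contains a nonzero ideal
\begin{equation}\label{Eq:L}
L = \sum_{g \in G} A_0 u_g
\end{equation}
which is a quotient of $C^* (G, A_0, \af).$
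Here $A_0 \subset L$ has stable rank one,
and we keep the name $u_g$ for the images of the canonical unitaries
in $M (L).$

Suppose first that $\her (b)$ is subhomogeneous.
Choose $L$ as in~(\ref{Eq:L}) inside the ideal generated by~$b.$
Then $L,$ and hence~$A_0,$ is of type~I.
So there is a nonzero $a \in (A_0)_{+}$ which has rank at most one
in every irreducible representation of~$A_0.$
(See Sections 6.1 and~6.2 of~\cite{Pd}.)
Set $e = \sum_{g \in G} \af_g (a).$
The algebra ${\overline{e A_0 e}}$ is invariant, is subhomogeneous,
and has stable rank one,
and ${\overline{e B e}}$ is a quotient of its crossed product.
So $e$ is $b$-small
by Lemma~\ref{L-SH} and Lemma~\ref{L-Small}(\ref{Sm1}).

Now suppose that $\her (b)$ is not subhomogeneous.
By~(C3), there is a nonzero $c \in Q_{+}$
with $1_{n (n + 1)} \otimes c \precsim b.$
Choose $L$ as in~(\ref{Eq:L}) inside the ideal generated by~$c.$
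By Lemma~\ref{L-Room}, it is enough to find a nonzero $e \in (A_0)_{+}$
such that $e \precsim 1_n \otimes c$ over~$B.$

Let $\ph$ be a pure state of~$A_0,$
and let $p \in A_0^{**} \subset B^{**}$ be its support projection.
Both $p$ and $u_g p u_g^*$ are minimal projections of~$A_0^{**},$
so $p A_0 u_g p$ has dimension at most one.
Hence $p B^{**} p = p L^{**} p$ has dimension at most~$n,$
and $p$ is a sum of at most $n$ minimal projections of~$B^{**}.$
Let $\pi_1, \ldots, \pi_l$ represent the equivalence classes
of irreducible representations of $B$ which do not vanish on~$p.$
None of them vanishes on~$L,$ so none vanishes on~$c.$
For each~$i,$ choose an orthonormal basis $(\xi_{i, k})_k$
for the range of $\pi_i (p),$ which has at most $n$ elements,
and a vector $\zeta_i$
with $\langle \pi_i (c) \zeta_i, \zeta_i \rangle = 1.$
Kadison's transitivity theorem provides $v_1, \ldots, v_n \in B$ such that
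$\pi_i (v_j) \xi_{i, k}$ is $\zeta_i$ for $j = k$ and $0$ for $j \neq k.$
Then the selfadjoint element
\[
s = 1 - \sum_{j = 1}^{n} v_j^* c v_j
\]
satisfies $p s p = 0.$

By Proposition~2.2 of~\cite{AAP},
there is a net $(a_{\ld})$ of positive elements of norm one in $A_0$
such that $\| a_{\ld} a a_{\ld} - \ph (a) a_{\ld}^2 \| \to 0$
for all $a \in A_0.$
We claim that $\| a_{\ld} s a_{\ld} \| < \frac{1}{2}$ for some~$\ld.$
If not, choose states $\omega_{\ld}$ of $B$ with
$| \omega_{\ld} (a_{\ld} s a_{\ld}) | \geq \frac{1}{2},$
and let $\omega$ be a weak* cluster point of the positive functionals
$x \mapsto \omega_{\ld} (a_{\ld} x a_{\ld}).$
Then $| \omega (s) | \geq \frac{1}{2},$
and $\omega (a) = \ph (a) \omega (1)$ for all $a \in A_0.$
The second statement gives $\omega (p) = \omega (1).$
Therefore $\omega (s) = \omega (p s p) = 0,$ a contradiction.

With $\ld$ as in the claim,
set $e = \big( a_{\ld}^2 - \frac{1}{2} \big)_{+}.$
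Then $e \neq 0,$ and~(C1) gives
$e \precsim \sum_{j = 1}^{n} a_{\ld} v_j^* c v_j a_{\ld}
   \precsim 1_n \otimes c.$
\end{proof}

\begin{thm}\label{T-One}
Let $\af \colon G \to \Aut (A)$ be an action of a finite group
on a C*-algebra with stable rank one.
Let $C$ be either $C^* (G, A, \af)$ or~$A^{\af}.$
The following are equivalent:
\begin{enumerate}
\item\label{One1}
$\tsr (C) = 1.$
\item\label{One2}
For every ide al $J \subset C,$
the map $K_0 (J) \to K_0 (C)$ is injective.
\item\label{One3}
For every ideal $J \subset C,$
the index map $K_1 (C / J) \to K_0 (J)$ is zero.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (\ref{One2}) and~(\ref{One3}) are equivalent by exactness,
and they follow from~(\ref{One1}) by Proposition~\ref{P-Std}(\ref{Std3}).

Assume~(\ref{One3}).
All three conditions are invariant under Morita equivalence.
By Proposition~\ref{P-Std}(\ref{Std4}),
we may therefore take $C$ to be an ideal in $C^* (G, A^{+}, \af).$
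Let $Q = C / J_0$ be a quotient of~$C,$
and let $J_1 / J_0$ be an ideal in~$Q.$
By naturality, the index map $K_1 (C / J_1) \to K_0 (J_1 / J_0)$
factors through the index map $K_1 (C / J_1) \to K_0 (J_1),$
so it is zero.
Thus $K_0 (J_1 / J_0) \to K_0 (Q)$ is injective.
Together with Lemma~\ref{L-Exist},
this verifies the hypothesis of Proposition~\ref{P-EqOne}.
\end{proof}

For the outer actions considered in~\cite{PP},
the criterion can be read off from projections.
By Proposition~\ref{P-Outer},
the conditions in the following corollary can fail.

\begin{cor}\label{C-Canc}
Let $\af \colon G \to \Aut (A)$ be a strongly pointwise outer action
of a finite group on a unital AF~algebra.
Then $C^* (G, A, \af)$ has stable rank one
if and only if the projections in matrix algebras over it
satisfy cancellation.
\end{cor}

\begin{proof}
Stable rank one always implies cancellation.
For the converse, let $J$ be an ideal in the crossed product.
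By Corollary~2.6 of~\cite{PP},
it has an approximate identity consisting of projections.
So every element of $K_0 (J)$ has the form $[p] - [q]$
for projections $p$ and $q$ over~$J.$
If this element vanishes in $K_0 (C^* (G, A, \af)),$
then $p$ and $q$ are equivalent,
and the partial isometry necessarily has entries in~$J.$
So Theorem~\ref{T-One} applies.
\end{proof}

Our use of~(C2) confines the method to algebras with stable rank one.
We do not know the answer to the following question.

\begin{qst}
Is $\tsr (C^* (G, A, \af)) \leq \tsr (A) + 1$
for every action of a finite group on a C*-algebra~$A$?
\end{qst}

\end{document}
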